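\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{EMBEDDINGS OF GELFAND-DORFMAN-NOVIKOV ALGEBRAS INTO DIFFERENTIAL ALGEBRAS OF SMALL GROWTH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We prove that a finitely generated Gelfand-Dorfman-Novikov algebra of Gelfand-Kirillov dimension $d$, over any field, embeds into a commutative differential algebra of Gelfand-Kirillov dimension at most $d+2$. The constant $2$ is optimal over every field. In characteristic $0$, for every integer $d\geq 2$, we construct an algebra for which dimension $d+2$ is necessary. Our embedding preserves solvability of the word problem, and for finite dimensional algebras its target has at most linear growth.

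\section{Introduction}

Gelfand-Dorfman-Novikov algebras (GDN algebras, or Novikov algebras) go back to I.M. Gelfand, I.Ya. Dorfman \cite{GD}, 1979 and A.A. Balinskii, S.P. Novikov \cite{BN}, 1985. The basic example, due to S.I. Gelfand, is a commutative associative algebra with a derivation $D$ and the product $a\circ b=(Da)b$. A. Dzhumadil'daev and C. L\"ofwall \cite{DL}, 2002 identified the free GDN algebra with the weight $-1$ component of the algebra of differential polynomials. L.A. Bokut, Y. Chen and Z. Zhang \cite{BCZ}, 2015 developed Gr\"obner-Shirshov bases for GDN algebras in characteristic $0$. Their PBW type theorem shows that every GDN algebra is the weight $-1$ component of its universal enveloping commutative differential algebra.

Analogues of this embedding theorem have since been studied for superalgebras \cite{ZCB}, for noncommutative Novikov algebras \cite{KS}, for other derived varieties \cite{KMS} and for conformal algebras \cite{KN}. P. Kolesnikov and B. Sartayev \cite{KS} also point out that the PBW theorem in its strong sense fails for GDN algebras. The Gelfand-Kirillov dimension of GDN algebras is the subject of the recent paper \cite{GKN}, where in particular one-generated algebras of every positive integral dimension are constructed.

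We ask how much larger than a GDN algebra $N$ a commutative differential algebra containing it has to be. The universal envelope is far too large. For the one-dimensional algebra with zero product, in characteristic $0$, it maps onto $k\{x\}/Id[x^2]$, where $Id[x^2]$ is the differential ideal generated by $x^2$. By H. Levi \cite{Levi}, 1942 the squarefree words in $x,D^2x,D^4x,\dots$ are linearly independent in this quotient. So the Gelfand-Kirillov dimension jumps from $0$ to $\infty$.

We strengthen the embedding theorem of \cite{BCZ} as follows.

Let $N$ be a finitely generated GDN algebra over an arbitrary field $k$. Then $N$ is the weight $-1$ component of a finitely generated graded commutative differential algebra $B$ such that

(i) $\GK N\leq \GK B\leq \GK N+2$ (Theorem \ref{main});

(ii) if $N$ is finite dimensional, then $B$ has at most linear growth (Theorem \ref{findim});

(iii) if $k$ is computable, then $B$ has a solvable word problem if and only if $N$ has (Proposition \ref{word}).

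The bound in (i) does not depend on the number of generators. It cannot be improved by choosing another envelope, graded or not:

(iv) in characteristic $0$, for every integer $d\geq 2$ there is a finitely generated $N$ with $\GK N=d$ such that every commutative differential algebra containing $N$ has Gelfand-Kirillov dimension at least $d+2$ (Theorem \ref{sharp0});

(v) over any field the same holds with $d+2-1/d$ in place of $d+2$ (Theorem \ref{sharpany}).

Finite generation cannot be omitted in (i), see Remark \ref{fg}. We do not determine the best bound for each separate value of $d$. This is left open for $d=1$, for non-integral $d$, and in positive characteristic.

The mere existence of an embedding in positive characteristic is not claimed as new: it follows from \cite{DL} by the arguments of \cite{BCZ} or \cite{KS}. Our $B$ is the smallest graded quotient of the universal envelope that contains $N$, in the spirit of the minimal graded Lie algebras of V.G. Kac \cite{Kac}, 1968. The proof of (i) uses two classical ideas: Levi's choice of the leading words of the derivatives of a power \cite{Levi}, and a weak form of F.S. Macaulay's bound on Hilbert functions \cite{Mac}, 1927.

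\section{Free Gelfand-Dorfman-Novikov algebras and envelopes}

A GDN algebra is an algebra $(N,\circ)$ with the identities
$$
x\circ(y\circ z)-(x\circ y)\circ z=x\circ(z\circ y)-(x\circ z)\circ y,\qquad x\circ(y\circ z)=y\circ(x\circ z).
$$
A differential algebra always means a unital commutative associative $k$-algebra with one $k$-linear derivation $D$. It is a GDN algebra under $a\circ b=(Da)b$. An \emph{envelope} of $N$ is a differential algebra that contains $N$ as a GDN subalgebra.

We use the notation of \cite{BCZ}. The free differential algebra $F=k\{X\}$ is the polynomial algebra in the \emph{variables} $x[i]=D^{i+1}x$, where $x\in X$, $i\geq -1$. Its monomials are called words. A word $u=x_1[i_1]\cdots x_l[i_l]$ has $l$ \emph{letters}, \emph{weight} $wt(u)=i_1+\dots+i_l$, and $D\cup X$-\emph{length} $wt(u)+2l$. The last number counts the symbols from $\{D\}\cup X$ in $u$, and we call it simply the length.

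Let $F_m$ be the span of the words of weight $m$. Then $DF_m\subseteq F_{m+1}$. Gradings of differential algebras always refer to the weight. Let $P_t\subseteq F_{-t}$ be the space of forms of degree $t$ in the undifferentiated letters $x=x[-1]$. A word of weight $-m<0$ has at least $m$ such letters, so
\begin{equation}\label{bare}
F_{-m-t}=F_{-m}P_t\qquad (m,t\geq 0).
\end{equation}
We need the theorem of Dzhumadil'daev and L\"ofwall \cite{DL}, which holds over any field: \emph{$(F_{-1},\circ)$ is the free GDN algebra on $X$.}

\subsection{The minimal envelope}

Let $N=F_{-1}/I$, where $I$ is an ideal of the GDN algebra $F_{-1}$. Put
$$
J_m=\{u\in F_m\mid F_{-1-m-j}D^ju\subseteq I\ \mbox{for all } j\geq 0\},\qquad J=\bigoplus_m J_m .
$$
Thus $J$ is the largest graded differential ideal of $F$ with $J_{-1}\subseteq I$.

\begin{lemma}\label{test}
Let $t\geq 0$ and $u\in F_{t-1}$. Then $u\in J$ if and only if $uP_t\subseteq I$. In particular, $J_{-1}=I$.
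\end{lemma}
\begin{proof}
First, $F_0I\subseteq I$. Indeed (cf. \cite{KS}), if $v\in F_0$ and $y$ is a new letter, then $vy$ has weight $-1$. So it is a GDN polynomial which is linear in $y$, and we may substitute any element of $I$ for $y$.

Suppose that $uP_t\subseteq I$. Then $uF_{-t}\subseteq I$ by (\ref{bare}). For $v\in F_{-t}$ and $x\in X$ we have
\begin{equation}\label{step}
(Du)vx=xD(uv)-u\,((Dv)x).
\end{equation}
The first term on the right is $(uv)\circ x\in I$, and the second lies in $uF_{-t}\subseteq I$. Hence $(Du)P_{t+1}\subseteq I$. By induction $F_{-t-j}D^ju\subseteq I$ for all $j$, that is, $u\in J$. The converse is clear.
\end{proof}

\begin{definition}
The graded differential algebra $B=F/J$ is called the minimal envelope of $N$.
\end{definition}

The definition, formula (\ref{bare}) and Lemma \ref{test} give the following.

\begin{proposition}\label{basic}
\begin{enumerate}
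\item[(i)] $B_{-1}=N$.
\item[(ii)] A graded differential ideal of $B$ whose component of weight $-1$ vanishes is zero.
\item[(iii)] For $t\geq 0$ we have $B_{-1-t}=NP_t$, and the map $B_{t-1}\to \Hom_k(P_t,N)$ given by multiplication is injective.
\end{enumerate}
\end{proposition}

Every graded differential algebra generated by its weight $-1$ component $N$ maps onto $B$. So $B$ does not depend on the presentation of $N$. Since $J$ is defined by linear conditions, the construction commutes with extensions of $k$.

\subsection{Gelfand-Kirillov dimension}

If a GDN algebra $N$ is generated by a finite set $X$, let $\gamma_N(n)$ be the dimension of the span of all products of at most $n$ generators. This is the span of the images of the words of weight $-1$ with at most $n$ letters. If a differential algebra $A$ is generated by a finite set $X$, let $\gamma_A(n)$ be the dimension of the span of the images of the words of length at most $n$. In both cases
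$$
\GK=\limsup_{n\to\infty}\frac{\log\gamma(n)}{\log n}.
$$
Another finite generating set gives a function $\gamma'$ with $\gamma'(n)\leq\gamma(cn)$ for a constant $c$, so $\GK$ is well defined. For an arbitrary algebra it is the supremum over finitely generated subalgebras, as in \cite{KL}. A word of weight $-1$ with $l$ letters has length $2l-1$. Hence $\GK N\leq \GK A$ for every envelope $A$ of $N$.

\section{Growth of the minimal envelope}

In this section $|X|=r<\infty$, $N\neq 0$, $\GK N<\infty$, and $B$ is the minimal envelope of $N$. Constants implied by $O(\cdot)$ may depend on $k$, $N$ and $X$. We write $B_m(n)$ for the span in $B$ of the words of weight $m$ with at most $n$ letters. Thus $\dim B_{-1}(n)=\gamma_N(n)$ and $DB_m(n)\subseteq B_{m+1}(n)$.

We have $B_{-1-t}(n)\subseteq B_{-1}(n)P_t$, and $B_{t-1}(n)$ embeds into $\Hom_k(P_t,B_{-1}(n+t))$ by Proposition \ref{basic}(iii). Therefore
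\begin{equation}\label{crude}
\dim B_{-1\pm t}(n)\leq (t+1)^{r-1}\gamma_N(n+t).
\end{equation}
In particular $\gamma_B$ is bounded by a polynomial. Our aim is to replace the exponent $r-1$ in (\ref{crude}) by $1$, at the cost of a logarithmic factor. We first find few elements, of weight roughly $t/\log t$, whose differential ideal contains everything of weight at least $t/2$. Then we compare their multiples with $N$.

\subsection{Monomial order}

List the variables in order of increasing weight, breaking ties in any fixed way. For distinct words $u,v$ we put $u<v$ if $u$ has fewer letters than $v$, or if they have equally many letters and the first variable whose exponents in $u$ and $v$ differ has the larger exponent in $u$. This reverse lexicographic order is not the one used in \cite{BCZ}. It is compatible with multiplication, and below any word there are only finitely many words of the same weight.

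Call a word \emph{irreducible} if in $B$ it is not a linear combination of smaller words of the same weight. Irreducible words are linearly independent in $B$, and their divisors are irreducible.

\begin{lemma}\label{few}
There are positive integers $s(t)=O(\log t)$, $t\geq2$, such that an irreducible word contains at most $s(t)$ distinct variables of weight $\leq t$.
\end{lemma}
\begin{proof}
There are $r(t+2)$ variables of weight $\leq t$, each of length at most $t+2$. If $s$ of them occur in an irreducible word, then their $2^s$ squarefree products are irreducible. So $2^s\leq\gamma_B(r(t+2)^2)$, and $\gamma_B$ is bounded by a polynomial.
\end{proof}

\subsection{Words of large weight}

\begin{lemma}\label{gens}
There is a constant $C$ such that for every sufficiently large integer $t$ there are sets of words $\Pi$ and $\Pi'$ with the following properties.
\begin{enumerate}
\item[(i)] $|\Pi|\leq C\log t$, $|\Pi'|\leq Ct$, and $D\pi=0$ for all $\pi\in\Pi'$.
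\item[(ii)] Each $\pi\in\Pi\cup\Pi'$ has at most $wt(\pi)$ letters, and $t/(C\log t)\leq wt(\pi)\leq t/2$.
\item[(iii)] In $B$, every word $u$ with $wt(u)\geq t/2$ is a linear combination of elements $vD^i\pi$ of weight $wt(u)$, where $\pi\in\Pi\cup\Pi'$ and the word $v\pi$ has no more letters than $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=1$ in characteristic $0$ and $q=p$ in characteristic $p>0$. Let $w$ be the largest power of $2$ with $4qs(t)w\leq t$. It exists for large $t$, and $t/w=O(\log t)$. In characteristic $0$ take
$$
\Pi=\{x[i]^{w/i}\mid x\in X,\ i=1,2,4,\dots,w\},\qquad \Pi'=\emptyset .
$$
In characteristic $p$ take
$$
\Pi=\{x[w]\mid x\in X\},\qquad \Pi'=\{x[i]^{p\lceil w/i\rceil}\mid x\in X,\ 1\leq i<w\}.
$$
All these words have weight between $w$ and $2qw$. So (i) and (ii) hold.

We prove (iii) by induction on $u$ among the words of a fixed weight. We may assume that $u$ is irreducible. If $u$ contains a variable $x[i]$ with $i\geq w$, then $u=vD^{i-w}x[w]$ and we are done. Otherwise $u$ has at most $s(t)$ distinct variables by Lemma \ref{few}. Since $wt(u)\geq 2qs(t)w$, the word $u$ is divisible by some $x[i]^j$ with $1\leq i<w$ and $ij\geq 2qw$.

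In characteristic $p$ this gives $j\geq p\lceil w/i\rceil$, so $u$ is divisible by an element of $\Pi'$.

In characteristic $0$ let $i_0$ be the power of $2$ with $i/2<i_0\leq i$, and let $j_0=w/i_0$. Then $j_0\leq j$, so $u=vx[i]^{j_0}$ for a word $v$. The word $x[i]^{j_0}$ occurs in $D^{j_0(i-i_0)}(x[i_0]^{j_0})$ with a positive integer coefficient. Every other word of this polynomial contains some $x[i']$ with $i'<i$, and is therefore smaller than $x[i]^{j_0}$. Thus $u$ is a scalar multiple of $vD^{j_0(i-i_0)}(x[i_0]^{j_0})$ plus a combination of smaller words of the same weight. The induction hypothesis applies to these words.
\end{proof}

\subsection{Two inequalities}

\begin{lemma}\label{mac}
Let $M=\bigoplus_{i\geq0}M_i$ be a module over the polynomial ring $k[X]$, graded by the usual degree and generated by the finite dimensional space $M_0$. Then $\dim M_b\leq (b/a)^{r-1}\dim M_a$ for $1\leq a\leq b$.
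\end{lemma}
\begin{proof}
Passing to the initial submodule of the relations does not change the Hilbert function \cite[Chapter 15]{Eis}. It replaces $M$ by a direct sum of quotients of $k[X]$ by monomial ideals, so we may assume that $M$ is one such quotient.

Consider the pairs $(u,x)$, where $u$ is a monomial of degree $i$, $x\in X$ and $ux\neq0$ in $M$. Count each pair with multiplicity equal to the exponent of $x$ in $ux$. A nonzero monomial of degree $i+1$ is counted exactly $i+1$ times as $ux$. A nonzero monomial of degree $i$ is counted at most $i+r$ times as $u$. Hence
$$
\dim M_{i+1}\leq\frac{i+r}{i+1}\dim M_i\leq\Big(\frac{i+1}{i}\Big)^{r-1}\dim M_i\qquad(i\geq1).
$$
Multiply these inequalities for $a\leq i<b$.
\end{proof}

\begin{lemma}\label{two}
Let $\pi$ be a word of weight $a\geq1$ with at most $a$ letters, and let $b\geq a$. Then
\begin{enumerate}
\item[(i)] $\dim \pi B_{-1-b}(n)\leq (b/a)^{r-1}\gamma_N(n+2a)$;
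\item[(ii)] $\dim \pi B_{b-a-1}(n)\leq (b/a)^{r-1}\gamma_N(n+b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $V=\pi B_{-1}(n)$. Then $\pi B_{-1-b}(n)\subseteq VP_b$ and $VP_a\subseteq B_{-1}(n+2a)$. Apply Lemma \ref{mac} to $M_i=VP_i$.

(ii) Put $V=\pi B_{b-a-1}(n)\subseteq B_{b-1}$. Let $M_i$ be the dual space of $VP_{b-i}$ for $0\leq i\leq b$, and let $M_i=0$ for $i>b$. The maps dual to multiplication by the elements of $X$ make $M$ a graded $k[X]$-module.

Since $VP_{b-i}\subseteq B_{i-1}$, the map $VP_{b-i}\to\Hom_k(P_i,VP_b)$ is injective by Proposition \ref{basic}(iii). Dually, $M_i=P_iM_0$. Lemma \ref{mac} now gives
$$
\dim V\leq(b/a)^{r-1}\dim VP_{b-a}.
$$
It remains to note that $VP_{b-a}\subseteq\pi B_{-1}(n+b)$.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{main}
Let $N$ be a GDN algebra with $r<\infty$ generators over any field, and let $B$ be its minimal envelope. Then
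$$
\GK N\leq \GK B\leq\GK N+2 .
$$
More precisely, if $N\neq0$ and $\GK N<\infty$, then $\gamma_B(n)=O\big(n^2(\log n)^r\gamma_N(2n)\big)$.
\end{theorem}
\begin{proof}
Only the last assertion needs proof. Let $t_0\geq 2$ be such that Lemma \ref{gens} holds for $t\geq t_0$. Fix $t$ with $t_0\leq t\leq n$, take the corresponding sets $\Pi$, $\Pi'$, and put $h=\lfloor t/2\rfloor$. We claim that for either sign
\begin{equation}\label{rec}
\dim B_{-1\pm t}(n)\leq\dim B_{-1\pm(t-h)}(n)+O\big(t(\log t)^r\gamma_N(2n)\big).
\end{equation}

Let $\Sigma$ consist of the pairs $(\pi,j)$ with $\pi\in\Pi$, $0\leq j<h$, and of the pairs $(\pi,0)$ with $\pi\in\Pi'$. Then $|\Sigma|=O(t\log t)$. For $(\pi,j)\in\Sigma$ we can apply Lemma \ref{two} with $a=wt(\pi)$ and $b=t-j$, because $a\leq t/2\leq b$. Here $b/a=O(\log t)$. So each of the two spaces
\begin{equation}\label{spaces}
\pi B_{t-j-wt(\pi)-1}(n),\qquad \pi B_{-1-t+j}(n)
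\end{equation}
has dimension $O((\log t)^{r-1}\gamma_N(2n))$.

\emph{Weight $-1+t$.} By Lemma \ref{gens}(iii), $B_{t-1}(n)$ is spanned by elements $vD^i\pi$, where $v\pi$ has at most $n$ letters. For $\pi\in\Pi'$ only $i=0$ is needed. We have
$$
vD^i\pi=\sum_{j=0}^i(-1)^{i-j}\binom ij D^j(\pi D^{i-j}v).
$$
The terms with $j\geq h$ lie in $D^hB_{t-h-1}(n)$. Therefore
$$
B_{t-1}(n)\subseteq D^hB_{t-h-1}(n)+\sum_{(\pi,j)\in\Sigma}D^j\big(\pi B_{t-j-wt(\pi)-1}(n)\big),
$$
and (\ref{rec}) follows.

\emph{Weight $-1-t$.} Consider the linear map
$$
u\longmapsto\Big(D^hu,\ (\pi D^ju)_{(\pi,j)\in\Sigma}\Big)
$$
on $B_{-1-t}(n)$. Its first coordinate lies in $B_{-1-t+h}(n)$, and the others lie in spaces of the second kind in (\ref{spaces}). So it suffices to show that this map is injective.

Let $u$ be in the kernel, and let $K$ be the differential ideal of $B$ generated by $u$. Then $\pi D^ju=0$ for all $j\geq0$ and all $\pi\in\Pi\cup\Pi'$. For $\pi\in\Pi$ this uses $D^hu=0$, and for $\pi\in\Pi'$ it uses $D\pi=0$. The annihilator of $K$ is a differential ideal and contains $\Pi\cup\Pi'$. By Lemma \ref{gens}(iii) it contains $B_m$ for all $m\geq t/2$. Hence
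$$
K_{-1}=\sum_{0\leq j<h}B_{t-j}D^ju=0 .
$$
Proposition \ref{basic}(ii) gives $u=0$. This proves (\ref{rec}).

Now iterate (\ref{rec}), replacing $t$ by $t-h=\lceil t/2\rceil$ until $t<t_0$, and then use (\ref{crude}). The successive values of $t$ have sum $O(n)$. We get
$$
\dim B_{-1\pm t}(n)=O\big(n(\log n)^r\gamma_N(2n)\big)
$$
uniformly for $0\leq t\leq n$. Every word of length at most $n$ lies in one of these $2n+1$ spaces. The theorem follows.
\end{proof}

\begin{remark}\label{fg}
Finite generation is needed. Let $C$ be the differential algebra generated by $x_1,x_2,\dots$ and $y_1,y_2,\dots$ with the relations $Dx_i=0$, $D^{m+1}y_m=0$ and $(D^ay_l)(D^by_m)=0$ for all indices. Every finitely generated subalgebra of $N=C_{-1}$ is finite dimensional, so $\GK N=0$. In any envelope of $N$ the monomials of degree $m$ in the $x_i$ are linearly independent, since their products with $D^my_m$ are linearly independent in $N$. So every envelope has infinite Gelfand-Kirillov dimension.
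\end{remark}

\section{Sharpness of the bound}

In both examples below $N=C_{-1}$, where $C$ is a graded quotient of $F=k\{X\}$ and $X$ is finite. Then $X$ generates $N$. If $A$ is any envelope of $N$, the inclusion of the generators extends to a homomorphism $F\to A$, and we use the same symbols for elements of $F$ and for their images. Relations of weight $-1$ hold in $A$ exactly when they hold in $C$. Relations of $C$ of other weights need not hold in $A$.

\subsection{Characteristic zero}

\begin{theorem}\label{sharp0}
Let $k$ have characteristic $0$ and let $d\geq2$ be an integer. There is a GDN algebra $N$ with $d+2$ generators such that $\GK N=d$ and $\GK A\geq d+2$ for every envelope $A$ of $N$.
\end{theorem}
\begin{proof}
\emph{Construction.} Let $X=\{x,z,y_1,\dots,y_d\}$. Let $\widetilde C$ be the graded differential algebra generated by $X$ with the relations
$$
Dx=1,\qquad Dz=0,\qquad (D^ay_i)(D^by_i)=0\quad(a,b\geq0,\ 1\leq i\leq d).
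$$
It has a basis consisting of the words $x^az^b\prod_{i\in S}D^{m_i}y_i$, where $S\subseteq\{1,\dots,d\}$. Let $T$ be the span of the basis words with $|S|=d$.

Let $W$ be the algebra generated by $x$, $D$ and a central element $z$, with $[D,x]=1$. Then $T$ is a $W$-module, and each of its submodules is a differential ideal of $\widetilde C$. By triangularity with respect to the number of derivations applied to $y_d$, the module $T$ is free on the elements
$$
\tau_\alpha=(D^{\alpha_1}y_1)\cdots(D^{\alpha_{d-1}}y_{d-1})\,y_d,\qquad\alpha\in\mathbb Z_{\geq0}^{d-1}.
$$
We have $wt(\tau_\alpha)=|\alpha|-d$, where $|\alpha|=\sum\alpha_i$.

Let $\Lambda$ be the set of pairs $\lambda=(\alpha,j)$ with $0\leq j\leq|\alpha|-d$. For such a pair put $e_\lambda=|\alpha|-d-j+1\geq1$ and
$$
\Delta_\lambda=W/(Wx+Wz^{e_\lambda+1}).
$$
Denote the generator of this module by $\delta_\lambda$ and give it weight $e_\lambda-1$. The elements $D^az^c\delta_\lambda$ with $a\geq0$, $0\leq c\leq e_\lambda$ form a basis, and
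$$
xD^a\delta_\lambda=-aD^{a-1}\delta_\lambda,
$$
as for the derivatives of the delta function. The weight $-1$ component of $\Delta_\lambda$ is spanned by the single element $\varepsilon_\lambda=z^{e_\lambda}\delta_\lambda$.

Define a weight preserving homomorphism of $W$-modules
$$
\varphi:T\to\bigoplus_{\lambda\in\Lambda}\Delta_\lambda,\qquad
\varphi(\tau_\alpha)=\sum_{0\leq j\leq|\alpha|-d}D^j\delta_{(\alpha,j)} .
$$
The operator $xD$ acts on the $j$th summand by the scalar $-(j+1)$, and these scalars are distinct. Also $x^jD^j\delta_\lambda=(-1)^jj!\,\delta_\lambda$. By interpolation there is a polynomial $f_\lambda$ of degree at most $|\alpha|$ such that
\begin{equation}\label{short}
\delta_\lambda=\varphi\big(x^jf_\lambda(xD)\tau_\alpha\big).
\end{equation}
In particular $\varphi$ is onto. Put $C=\widetilde C/\ker\varphi$ and $N=C_{-1}$. We identify $T/\ker\varphi$ with $\bigoplus\Delta_\lambda$.

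\emph{Growth of $N$.} A word of $F_{-1}$ with at most $n$ letters contains $D$ fewer than $n$ times. Its image in $\widetilde C$ is zero or a basis word with all parameters at most $n$. If $|S|<d$, there are $O(n^d)$ such basis words, since the weight determines $b$. Those with $|S|=d-1$ already give growth of order $n^d$. If $|S|=d$, the image lies in $\sum_{|\alpha|<n}W\tau_\alpha$. So in $C$ it lies in the span of the $O(n^d)$ elements $\varepsilon_{(\alpha,j)}$ with $|\alpha|<n$. Hence $\GK N=d$.

\emph{Growth of an envelope.} Let $A$ be an envelope of $N$. Let $\lambda=(\alpha,j)\in\Lambda$, $a\geq0$ and $0\leq b\leq e_\lambda$. By (\ref{short}) there is an element $u_{\lambda,a,b}\in F_{a+b-1}$, whose words have length $O(|\alpha|+a)$, with image $D^az^{e_\lambda-b}\delta_\lambda$ in $C$. For $a'+b'=a+b$ we have in $C$
\begin{equation}\label{dual}
x^{a'}z^{b'}u_{\lambda,a,b}=
\begin{cases}
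(-1)^aa!\,\varepsilon_\lambda& \mbox{if } (a',b')=(a,b),\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}
These relations have weight $-1$, so they hold in $A$. They imply that in $A$
\begin{equation}\label{kill}
x\varepsilon_\lambda=z(xu_{\lambda,0,1})=0,\qquad z\varepsilon_\lambda=-x(zu_{\lambda,1,0})=0 .
\end{equation}

Suppose that the elements $u_{\lambda,a,b}$ satisfy a non-trivial linear relation in $A$. Among the pairs $(a,b)$ that occur in it, choose $(a_0,b_0)$ with the largest sum, and multiply the relation by $x^{a_0}z^{b_0}$. A term with $a+b<a_0+b_0$ becomes zero. Indeed, by (\ref{dual}) any $a+b$ of the factors turn it into a multiple of $\varepsilon_\lambda$, and by (\ref{kill}) the next factor annihilates it. By (\ref{dual}) the other terms give a non-trivial relation among the elements $\varepsilon_\lambda$ of $N$. This is a contradiction.

Thus all $u_{\lambda,a,b}$ are linearly independent in $A$. For large $n$ take $n\leq|\alpha|\leq2n$ and $0\leq j,a,b\leq n/4$. This gives at least a positive constant times $n^{d-1}\cdot n^3$ independent elements of length $O(n)$. So $\GK A\geq d+2$.
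\end{proof}

\subsection{Arbitrary characteristic}

\begin{theorem}\label{sharpany}
Let $k$ be any field and let $d\geq2$ be an integer. There is a finitely generated GDN algebra $N$ such that $\GK N=d$ and $\GK A\geq d+2-1/d$ for every envelope $A$ of $N$. In particular, over no field can the constant $2$ in Theorem \ref{main} be replaced by a smaller one.
\end{theorem}
\begin{proof}
\emph{Construction.} Start with the differential algebra generated by $x_1,\dots,x_d,y,z$ with the relations $Dx_i=0$ and $(D^ay)(D^by)=(D^az)(D^bz)=0$ for all $a,b$. Its part that is bilinear in $y,z$ is a free module over the commutative ring $k[x_1,\dots,x_d,D]$ on the elements $(D^ly)z$, $l\geq0$. Every submodule of this part is a differential ideal.

For $m\geq3$ put
$$
g_m=\lfloor m^{1-1/d}\rfloor,\qquad \tau_m=(D^{dm-g_m}y)z,\qquad \mu_m=(x_1\cdots x_d)^m.
$$
The numbers $dm-g_m$ increase strictly and are at least $m+2$. Factor out the submodule generated by all $D^{g_m+1}\tau_m$, all $x_i^{m+1}\tau_m$, and all $(D^ly)z$ other than the $\tau_m$. Call the quotient $C'$. Its bilinear part has the basis
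\begin{equation}\label{basis}
(\mu_m/\nu)D^i\tau_m,\qquad m\geq3,\quad 0\leq i\leq g_m,\quad \nu\mid\mu_m .
\end{equation}
This element has weight $-2-(g_m-i)+\deg\nu$.

Let $E$ be the differential algebra with basis $1,e,De,D^2e$, in which $D^3e=0$ and the last three basis elements have zero products. Give $e$ weight $-1$. Put $C=C'\otimes E$ and $N=C_{-1}$.

\emph{Growth of $N$.} Only the components of $C'$ of weights $0,-1,-2$ contribute to $N$. The parts of $C'$ of total degree at most one in $y,z$ give growth of order $n^d$. An element (\ref{basis}) of one of these weights has $\deg\nu\leq g_m+2$, and $\nu$ leaves at most three choices for $i$. So for each $m$ there are $O(g_m^d)=O(m^{d-1})$ such elements. Words of $F_{-1}$ with at most $n$ letters involve only $m<n$. Hence $\GK N=d$.

\emph{Growth of an envelope.} In any envelope $A$ of $N$ the following hold.
\begin{enumerate}
\item[(a)] $D\mu_m=0$, since $(Dx_i)x_j=0$ in $N$.
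\item[(b)] $\mu_mD^{g_m+1}\tau_m=0$, since this is a relation of $C$ of weight $-1$.
\item[(c)] $\mu D^i\tau_m=0$ if $i\leq g_m$ and $\mu\neq\mu_m$ is a monomial in $x_1,\dots,x_d$ of degree at least $dm$. Indeed, some $x_j^{m+1}$ divides $\mu$. Choose a divisor $\mu'$ of $\mu$ which is divisible by $x_j^{m+1}$ and has degree $dm-(g_m-i)-1\geq m+1$. Then $\mu'D^i\tau_m=0$ is a relation of $C$ of weight $-1$.
\item[(d)] The elements $(D^2e)\mu_mD^{g_m}\tau_m\in N$ are linearly independent.
\end{enumerate}
Suppose that the elements (\ref{basis}) satisfy a non-trivial linear relation in $A$. Multiply it by a monomial $\nu$ of the largest degree that occurs in it. By (c) we get a non-trivial relation among the elements $\mu_mD^i\tau_m$. Apply $D^l$, where $l$ is the largest value of $g_m-i$ in this new relation. By (a) and (b) we get a non-trivial relation among the elements $\mu_mD^{g_m}\tau_m$, contrary to (d).

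So the elements (\ref{basis}) are linearly independent in $A$. Those with $m\leq n$ have length $O(n)$. Their number $\sum_{3\leq m\leq n}(g_m+1)(m+1)^d$ has order $n^{d+2-1/d}$.
\end{proof}

\section{Finite dimensional algebras and word problems}

\subsection{Finite dimensional algebras}

For finite dimensional $N$ the bound of Theorem \ref{main} can be lowered by one.

\begin{theorem}\label{findim}
Let $N$ be a finite dimensional GDN algebra over any field. Then the homogeneous components of its minimal envelope $B$ have bounded dimension. In particular, $B$ has at most linear growth.
\end{theorem}
\begin{proof}
Let $X$ be a basis of $N$, $|X|=n$, and let $Q$ be the image of $k[X]$ in $B$. By Proposition \ref{basic}(iii), $\dim B_{-1\pm t}\leq n\dim Q_{-t}$. So it suffices to prove that $Q$ has Krull dimension at most $1$. This is the case if any two distinct $y,z\in X$ satisfy a non-trivial homogeneous equation in $B$.

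\emph{Characteristic $p>0$.} Let $v\in B_m$, and let $t$ be the multiple of $p$ with $m<t\leq m+p$. The forms of degree $t$ in $k[y^p,z^p]$ make up a space of dimension greater than $m/p$. Multiplication by $v$ maps this space into the fixed finite dimensional space $B_{-1}+\dots+B_{-p}$. So there is $w\geq1$ such that every homogeneous $v$ of weight at least $w$ is annihilated by a nonzero form in $k[y^p,z^p]$.

Taking a product, we get one such form $g$ that annihilates all $x[w]$ and $x[i]^w$, where $x\in X$ and $1\leq i<w$. The differential ideal generated by these elements contains $B_m$ for all large $m$. Since $Dg=0$, we get $gB_m=0$ for all large $m$. For large $l$, the differential ideal $g^lB$ therefore has zero component of weight $-1$. So $g^l=0$.

\emph{Characteristic $0$.} We may assume that $k$ is algebraically closed. The algebra $B_0$ is finite dimensional, and $D$ annihilates its idempotents. They split $B$ into a direct product of minimal envelopes. So we may assume that $B_0=k\oplus\mathfrak r$, where $\mathfrak r$ is the nilradical.

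For $a\in N$ the operator $aD$ is a derivation of $B_0$, and hence preserves $\mathfrak r$. Identity (\ref{step}) then gives $B_{-i}D^i\mathfrak r\subseteq\mathfrak r$ by induction on $i$. Let $\mathfrak m$ be the differential ideal generated by $\mathfrak r$. By (\ref{bare}) we get $(\mathfrak m^n)_{-1}\subseteq\mathfrak r^nN=0$, so $\mathfrak m^n=0$. All variables of positive weight lie in $\mathfrak m$. Thus a word which is nonzero in $B$ has fewer than $n$ such factors. It follows that, for each $w$, the differential ideal generated by $D^wN$ contains $B_m$ for all large $m$.

Put $N'=\{a\in N\mid Da\in\mathfrak r\}$. We claim that a form $g$ of degree $w\geq 1$ in elements of $N'$ is nilpotent if $gD^wN=0$. Indeed, $Dg\in\mathfrak m$, so for $l\geq n$ all derivatives of $g^l$ are divisible by $g^{l-n+1}$. The case $l=n$ shows that $D^wN$ annihilates the differential ideal generated by $g^n$. Hence $g^nB_m=0$ for all large $m$. For large $l$, the differential ideal generated by $g^l$ then has zero component of weight $-1$. This proves the claim.

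Suppose that $N'=N$, and take $w=n^2$. The $w+1$ operators $y^iz^{w-i}D^w$ on $N$ are linearly dependent. The claim gives the required equation for $y,z$.

Otherwise $N=kx\oplus N'$ for some $x$ with $Dx\in1+\mathfrak r$. Let $a\in N'$. On each factor $\mathfrak r^iN/\mathfrak r^{i+1}N$ we have
$$
[xD,aD]=(Da)\,xD-(Dx)\,aD=-aD,
$$
so $aD$ is nilpotent on this factor. Hence all operators $aD-i(Da)$ on $N$ are strictly triangular in one basis. Therefore
$$
a^nD^n=\big(aD-(n-1)(Da)\big)\cdots\big(aD-(Da)\big)\,aD
$$
vanishes on $N$. By the claim $a$ is nilpotent. So $Q$ is generated by $x$ modulo its nilradical.
\end{proof}

\begin{remark}
In characteristic $0$ one cannot ask for a finite dimensional envelope in Theorem \ref{findim}. In a finite dimensional differential algebra every derivative is nilpotent. So such an algebra has no nonzero element $e$ with $e\circ e=e$.
\end{remark}

\subsection{Word problems}

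\begin{proposition}\label{word}
Let $N$ be a finitely generated GDN algebra over a computable field. Then the word problem of $N$ is solvable if and only if the word problem of its minimal envelope $B$ is solvable.
\end{proposition}
\begin{proof}
One direction follows from $N=B_{-1}$. Conversely, suppose that membership in $I$ is decidable. It suffices to decide whether a homogeneous $u\in F$ vanishes in $B$. If $wt(u)\geq-1$, Lemma \ref{test} reduces this to finitely many questions about $I$.

Let $wt(u)=-1-t$ with $t\geq1$, and use induction on $t$. Let $V$ be the finite set of words $v$ in variables of positive weight with $t\leq wt(v)<2t$. A word of weight $t$ either contains some $x[i]$ with $i\geq t$, or has a divisor in $V$. Since $x[t]\in V$, the differential ideal generated by $V$ contains $F_t$.

If $Du=0$ and $uV=0$ in $B$, then $uB$ is a differential ideal with $(uB)_{-1}=uB_t=0$, and so $u=0$. Thus $u=0$ in $B$ if and only if $Du=0$ and $uv=0$ for all $v\in V$. The first condition is decidable by induction. The others are decidable because $wt(uv)\geq-1$.
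\end{proof}

\end{document}
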